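# Ergodic approximation for the invariant distribution: a sharp comparison with independent sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study self-interacting schemes that approximate the invariant distribution $\mu_*$ of a law-dependent dynamics by an occupation measure. We assume the self-coupling condition of Alfonsi, Bally, Caramellino and Kohatsu-Higa, with contraction rate $b$ and interaction strength $\alpha<b$. The mean $p$-Wasserstein error is then bounded by the discretization error and an explicit average of the errors of independent samples from $\mu_*$. This holds for every $p\ge1$, on every complete separable metric space, with no moment beyond order $p$. With weights of order $t^{a-1}$, the scheme run up to time $t$ is as accurate as $t$ independent samples, for all dynamics and all targets, if and only if $a(1-\alpha/b)>p/2$. For $p=1$ we find the exact worst-case order for every non-Dirac target and all values of the parameters.

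## 1. Introduction

In McKean–Vlasov and Boltzmann type equations, the coefficients depend on the law of the solution. One can compute their invariant distribution $\mu_*$ from a single trajectory by replacing this unknown law with the occupation measure of the past. Decreasing time steps, as in Lamberton and Pagès [LP], remove the discretization bias. The natural benchmark for such a method is exact independent sampling from $\mu_*$.

Du, Jiang and Li [DJL] obtained $W_2$ rates for self-interacting diffusions. They also showed that weighting the occupation measure relaxes the restriction that the interaction puts on the rate. Chassagneux and Pagès [CP] treated the Euler scheme. Alfonsi, Bally, Caramellino and Kohatsu-Higa [ABCK] gave an abstract framework in $\mathbb R^d$ that includes jumps. Their main result [ABCK, Theorem 2.13] assumes self-coupling, asymptotic commutativity, a synchronous contraction, conditions on the steps, and bounded moments of order $q>p$. It bounds the mean of $W_p^p$ at time $t$ by $Ct^{-\zeta}$, where in particular
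$$\zeta<1-\frac\alpha b,\qquad \zeta\le\frac{p(q-p)}{2[(d+p+1/2)(q-p)+(d+p)p]}.\tag{1.1}$$
The last quantity is less than $\frac12\min(1,p/d,1-p/q)$. Independent samples achieve the exponent $\min(1/2,p/d,1-p/q)$, by Fournier and Guillin [FG].

More is known without law dependence. Boissard and Le Gouic [BLG] treat chains with a spectral gap, and Riekert [Ri] obtains $W_1$ rates with logarithmic losses for contracting chains. Schilling, Wang, Wu and Zhu [SWWZ] reach the rates of [FG] under $L^2$-coercivity, and slower rates under $W_1$ contraction alone. Pagès and Panloup [PP] almost reach them under conditional convergence in total variation. These results bound the error through moments, dimension or covering numbers.

The present paper compares the self-interacting scheme directly with an independent sample from **the same measure** $\mu_*$. Every estimate for independent samples therefore transfers, including logarithmic corrections and rates governed by an intrinsic dimension. We need neither the synchronous contraction, nor higher moments, nor summability or monotonicity of the steps. We also find the exact threshold at which the interaction starts to cost accuracy. For the unweighted scheme and $p=1$ it is $\alpha/b=1/2$, the value familiar from urn models [Fr].

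The main tool is Proposition 3.2. It couples a time-inhomogeneous contracting chain to a sequence whose *unordered* set of values has exactly the law of an independent sample. Optimal coupling of conditional laws is classical, see Dedecker and Prieur [DP]. Here we condition only on the unordered past. Maintaining a random set with a known law is also the principle of the online matching algorithm of Gupta, Guruganesh, Peng and Wajc [GGPW]. The passage from the law-dependent chain to the self-interacting one follows [DJL, ABCK], with a sharper Gronwall lemma.

Section 2 states the results. Section 3 treats the law-dependent chain, and Section 4 proves the main theorem. Section 5 contains the lower bounds and applications. The appendices recover the setting of [ABCK] and prove two Wasserstein inequalities.

## 2. Assumptions and main results

### 2.1. Preliminaries and definitions

Let $(\mathcal X,\mathsf d)$ be a complete separable metric space. Fix $o\in\mathcal X$ and $p\ge1$, and write $|x|=\mathsf d(o,x)$. Let $\mathcal P_p$ be the set of probability measures with $\|\mu\|_p^p=\int|x|^p\mu(dx)<\infty$. For random measures we put
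$$\mathbb W_p(\pi,\pi')=\mathbb E[W_p^p(\pi,\pi')]^{1/p},$$
which satisfies the triangle inequality. We use that $(\mathcal P_p,W_p)$ is complete and separable, that $W_p^p$ is jointly convex, and that optimal plans can be chosen measurably [Vi, Theorems 6.18 and 4.8, Corollary 5.22]. The probability space is enlarged when needed.

Let $\gamma_k\in(0,1]$ be time steps, with $t_0=0$ and $t_k=\gamma_1+\dots+\gamma_k\to\infty$. A scheme is a sequence of measurable maps $P_k:\mathcal X\times\mathcal P_p\to\mathcal P_p$. In [ABCK], $P_k(x,\mu)$ is the law of $\psi_k(x,\mu)$. We set $\Theta_k(\mu)=\int P_k(x,\mu)\,\mu(dx)$.

**Assumption 2.1** (Self-coupling). There are $0<\alpha<b$ and $0\le\epsilon_k\to0$ such that $b\gamma_k\le1$ for large $k$ and, for all $k,x,y,\mu,\nu$,
$$\begin{aligned}W_p^p(P_k(x,\mu),P_k(y,\nu))\le{}&(1-b\gamma_k)\mathsf d(x,y)^p+\alpha\gamma_kW_p^p(\mu,\nu)\\&+\gamma_k\epsilon_k\big(1+|x|^p+|y|^p+\|\mu\|_p^p+\|\nu\|_p^p\big).\end{aligned}\tag{2.1}$$

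**Assumption 2.2** (Target). For some $\mu_0\in\mathcal P_p$, the sequence $\mu_k=\Theta_k(\mu_{k-1})$ converges in $W_p$ to a limit $\mu_*$.

The discretization error is measured by any bounded nonincreasing function $\omega\ge0$ on $(0,\infty)$ such that
$$\omega(t_k)^p\ge\max\{\epsilon_k,W_p^p(\mu_k,\mu_*)\},\qquad k\ge1.$$
One can always choose $\omega(t)\to0$. The error of independent sampling is
$$D(n)=\mathbb W_p\Big(\frac1n\sum_{i=1}^n\delta_{V_i},\mu_*\Big),\qquad V_i\text{ i.i.d. with law }\mu_*.$$
For real $t>0$ we write $D(t)=D(\lceil t\rceil)$.

For $r>0$ and a bounded nonincreasing $f\ge0$, let $T_y=\sup\{t:f(t)>y\}$, with $\sup\emptyset=0$, and define
$$\mathcal H_rf(t)=rt^{-r}\int_0^ts^{r-1}f(s)\,ds=\int_0^\infty\min\{1,(T_y/t)^r\}\,dy.\tag{2.2}$$
The second equality is Fubini's theorem. The function $\mathcal H_rf$ is nonincreasing, dominates $f$, and tends to zero if $f$ does.

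### 2.2. The ergodic measure and independent sampling

Fix $a\ge1$ and put
$$w_{i,k}=\frac{t_i^a-t_{i-1}^a}{t_k^a},\qquad\rho_k(Y)=\sum_{i=1}^kw_{i,k}\delta_{Y_i},\qquad\rho_0(Y)=\delta_{Y_0}.$$
The self-interacting chain starts from any $Y_0$ with $\mathbb E|Y_0|^p<\infty$. Given $Y_0,\dots,Y_k$, the variable $Y_{k+1}$ has law $P_{k+1}(Y_k,\rho_k(Y))$. The scheme of [ABCK] is the case $a=1$. We write
$$\theta=\frac\alpha b,\qquad\lambda=a(1-\theta),\qquad\kappa=\frac\lambda p.$$

**Theorem 2.3.** *Let Assumptions 2.1 and 2.2 hold.*

**A.** *For every $k\ge1$,*
$$\mathbb W_p(\rho_k(Y),\mu_*)\le C\,\mathcal H_\kappa D(t_k)+C'\big(t_k^{-\kappa}+\mathcal H_\kappa\omega(t_k)\big).\tag{2.3}$$
*Here $C$ depends only on $p,b,\alpha,a$, and $C'$ does not depend on $k$. In particular, the error tends to zero.*

**B.** *If $\kappa>1/2$, then $\mathcal H_\kappa D(t_k)$ may be replaced by $D(t_k)$. If moreover $\omega(t)=O(t^{-1/2})$ and $\mu_*$ is not a Dirac mass, then*
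$$\mathbb W_p(\rho_k(Y),\mu_*)=O(D(t_k)).\tag{2.4}$$

The condition $\kappa>1/2$ can always be met by increasing $a$. The next theorem gives the corresponding lower bounds.

**Theorem 2.4.** *Fix $p,b,\alpha,a$, steps with $b\gamma_k\le1$ for all $k$, and any $\mu_*\in\mathcal P_p$. Each scheme below satisfies Assumptions 2.1 and 2.2 with $\omega=0$, and $c>0$ does not depend on $k$.*

**A.** *Some scheme on $\mathcal X$ has $\mathbb W_p(\rho_k(Y),\mu_*)\ge cD(t_k)$. If the support of $\mu_*$ is not all of $\mathcal X$, another has $\mathbb W_p(\rho_k(Y),\mu_*)\ge ct_k^{-\kappa}$.*

**B.** *Give $\mathcal X\times\mathbb R$ the sum metric and identify $\mu_*$ with $\mu_*\otimes\delta_0$. Some scheme on this space has*
$$\mathbb W_p(\rho_k(Y),\mu_*)\ge c\,\big(\mathcal H_{p\kappa}[D^p](t_k)\big)^{1/p}.\tag{2.5}$$

**C.** *Let $\mu_*$ be uniform on $[0,1]^d$ with $d>2p$, and take $a=b=\gamma_k=1$ and $\alpha=1-p/d$. Then the error of the scheme in B has the exact order $k^{-1/d}\log k$, which is also the order of $\mathcal H_\kappa D(k)$.*

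Let $\omega=0$ and let $\mu_*$ not be a Dirac mass. The bounds (2.3) and (2.5) then have the same order in each of the following cases:

- $p=1$, with no further condition;
- $\kappa>1/2$;
- $D(n)\asymp n^{-r}$ with $r\ne\kappa$.

In the remaining cases they differ by at most a factor $(\log t_k)^{1-1/p}$, by Hölder's inequality. Part C shows that the upper bound cannot be lowered in general. We do not determine this logarithmic factor for each individual target.

The threshold $\kappa>1/2$ is necessary. For the uniform law on $[0,1]$ one has $D(n)\asymp n^{-1/2}$, by [BL, Theorem 5.3] and Lemma 3.1 below. If $\kappa\le1/2$, the right-hand side of (2.5) is at least $cD(t_k)(\log t_k)^{1/p}$ for large $k$, so (2.4) fails.

**Corollary 2.5.** *Let $\mathcal X\subset\mathbb R^d$ be closed. Let Assumptions 2.1 and 2.2 hold with $\omega(t)^p=O(t^{-\eta})$, and let $\mu_*\in\mathcal P_q$ for some $q>p$. Set*
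$$\zeta_*=\min\Big\{a\Big(1-\frac\alpha b\Big),\ \frac12,\ \frac pd,\ 1-\frac pq,\ \eta\Big\}.$$
*Then $\mathbb E[W_p^p(\rho_k(Y),\mu_*)]=O(t_k^{-\zeta})$ for every $\zeta<\zeta_*$. This also holds for $\zeta=\zeta_*$ if only one of the five numbers attains the minimum.*

*Under the hypotheses of [ABCK, Theorem 2.13], all these assumptions hold with $\eta=1$.*

Under those hypotheses $\omega(t)=O(t^{-1/p})$. For $p\le2$ and a non-Dirac target, (2.4) therefore holds as soon as $\kappa>1/2$. For $p=1$ and $\alpha<b/2$, the unmodified scheme of [ABCK] is as accurate as independent sampling.

## 3. Time averages of the law-dependent chain (Convergence of $\rho_k(X)$)

Throughout Sections 3 and 4, $C$ depends only on $p,b,\alpha,a$. We use the following inequalities, proved in Appendix B.

**Lemma 3.1.** **A.** *For $\mu,\nu\in\mathcal P_p$ and $s\in(0,1]$,*
$$W_p(\nu,\mu)\le\frac ps\,W_p\big((1-s)\mu+s\nu,\mu\big).$$

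**B.** *The function $D$ is nonincreasing and tends to zero. Moreover,*
$$D(s)\le12p\sqrt{t/s}\;D(t),\qquad0<s\le t.\tag{3.1}$$

### 3.1. Coupling with an unordered independent sample

**Proposition 3.2.** *Let $\xi_1,\dots,\xi_n$ be a Markov chain with laws $m_j\in\mathcal P_p$ and transition kernels $R_2,\dots,R_n$. Let $r\in[0,1)$ and $\beta_j\ge0$. Suppose that $W_p(m_1,\mu_*)\le\beta_1$ and that, for $j\ge2$,*
$$\mathbb W_p(\pi R_j,\mu_*)\le r\,\mathbb W_p(\pi,\mu_*)+\beta_j\tag{3.2}$$
*for every random probability measure $\pi$ with mean $m_{j-1}$. Then*
$$\mathbb W_p\Big(\frac1n\sum_{j=1}^n\delta_{\xi_j},\mu_*\Big)\le\Big(4p+\frac r{1-r}\Big)D(n)+\frac1{1-r}\Big(\frac1n\sum_{j=1}^n\beta_j^p\Big)^{1/p}.$$

*Proof.* **Step 1: construction.** Take $V_1,\dots,V_n$ with law $\mu_*$ and $U_1,\dots,U_n$ uniform on $(0,1)$, all independent and independent of the chain. We construct $Z_1,\dots,Z_n$ recursively and put
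$$\Lambda_j=\frac1{n+j}\Big(\sum_{i=1}^n\delta_{V_i}+\sum_{i=1}^j\delta_{Z_i}\Big),\qquad0\le j\le n.$$

Let $\pi_j$ be the conditional law of $\xi_j$ given the random measure $\Lambda_{j-1}$ alone. Choose measurably an optimal plan between $\pi_j$ and $\mu_*$. By the transfer theorem [Ka, Theorem 6.10], there is a measurable function $Z_j$ of $(\Lambda_{j-1},\xi_j,U_j)$ such that this plan is the conditional law of $(\xi_j,Z_j)$ given $\Lambda_{j-1}$. Thus
$$A_j:=\mathbb E[\mathsf d(\xi_j,Z_j)^p]^{1/p}=\mathbb W_p(\pi_j,\mu_*).$$

The variable $Z_j$ has law $\mu_*$ and is independent of $\Lambda_{j-1}$. By induction, $(\Lambda_j,Z_j)$ has the same law as the pair formed by the empirical measure of $n+j$ independent $\mu_*$-distributed points and the last of these points. Since those points are exchangeable,
$$\mathbb W_p(\Lambda_j,\mu_*)=D(n+j)\le D(n),\qquad\mathcal L(Z_j\mid\Lambda_j)=\Lambda_j.\tag{3.3}$$
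The $Z_j$ need not be mutually independent.

**Step 2: cost of the coupling.** Let $\pi_j'=\mathcal L(\xi_j\mid\Lambda_j)$, which has mean $m_j$. By (3.3), the conditional law of $(\xi_j,Z_j)$ given $\Lambda_j$ is a coupling of $\pi_j'$ and $\Lambda_j$. Hence
$$\mathbb W_p(\pi_j',\mu_*)\le A_j+D(n).$$
The measure $\Lambda_j$ is a function of $\xi_1,\dots,\xi_j$ and the auxiliary variables. The Markov property therefore gives $\pi_{j+1}=\pi_j'R_{j+1}$, and (3.2) yields
$$A_1\le\beta_1,\qquad A_{j+1}\le rA_j+rD(n)+\beta_{j+1}.$$
Write $|A|=(\frac1n\sum_jA_j^p)^{1/p}$, and define $|\beta|$ likewise. Minkowski's inequality gives $(1-r)|A|\le rD(n)+|\beta|$. With $\hat Z=\frac1n\sum_j\delta_{Z_j}$, we obtain
$$\mathbb W_p\Big(\frac1n\sum_j\delta_{\xi_j},\hat Z\Big)\le|A|\le\frac{rD(n)+|\beta|}{1-r}.$$

**Step 3: removing the auxiliary points.** Since $\Lambda_n=\frac12(\Lambda_0+\hat Z)$, convexity gives
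$$\mathbb W_p\big(\tfrac12(\mu_*+\hat Z),\mu_*\big)\le\mathbb W_p(\mu_*,\Lambda_0)+\mathbb W_p(\Lambda_n,\mu_*)\le2D(n).$$
Lemma 3.1 A with $s=1/2$ shows that $\mathbb W_p(\hat Z,\mu_*)\le4pD(n)$. The triangle inequality concludes the proof. ∎

### 3.2. General steps and weights

Let $X$ be the law-dependent chain. It is the Markov chain with initial law $\mu_0$ and kernels $Q_k(x,\cdot)=P_k(x,\mu_{k-1})$, so $X_k$ has law $\mu_k$. Put $\bar\omega=(\mathcal H_a[\omega^p])^{1/p}$. This function is nonincreasing and dominates $\omega$.

**Proposition 3.3.** *If $M^p\ge1+4\sup_k\|\mu_k\|_p^p$, then for all $k\ge1$,*
$$\mathbb W_p(\rho_k(X),\mu_*)\le C\big(D(t_k)+M\bar\omega(t_k)\big).$$

*Proof.* **Step 1: contraction over long intervals.** Let $\pi$ be random with mean $\mu_{i-1}$. Integrate (2.1), with $\mu=\nu=\mu_{i-1}$, against an optimal plan between $\pi$ and $\mu_{i-1}$. Taking expectations gives
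$$\mathbb W_p^p(\pi Q_i,\mu_i)\le e^{-b\gamma_i}\,\mathbb W_p^p(\pi,\mu_{i-1})+M^p\gamma_i\epsilon_i.$$
The measure $\pi Q_i$ has mean $\mu_i$, so this can be iterated. Since $\gamma_i\le1$, we have $\sum_{i\le m}e^{-b(t_m-t_i)}\gamma_i\le e^b/b$. Thus, for $1\le l<m$ and $\pi$ with mean $\mu_l$,
$$\mathbb W_p(\pi Q_{l+1}\cdots Q_m,\mu_*)\le e^{-b(t_m-t_l)/p}\,\mathbb W_p(\pi,\mu_*)+CM\omega(t_l).\tag{3.4}$$
Here we also used that $\mu_l$ and $\mu_m$ are within $\omega(t_l)$ of $\mu_*$.

**Step 2: subsampling.** Put $t=t_k$, $\tau=1+(p\log2)/b$ and $n=\max\{1,\lfloor t/(a\tau)\rfloor\}$. For $u\in(0,1)$ and $1\le j\le n$, define $s_j$ and $i_j$ by
$$s_j=t\Big(\frac{j-u}n\Big)^{1/a},\qquad t_{i_j-1}<s_j\le t_{i_j}.$$
A change of variables gives
$$\rho_k(X)=\int_0^1\frac1n\sum_j\delta_{X_{i_j}}\,du,\qquad\bar\omega(t)^p=\int_0^1\frac1n\sum_j\omega(s_j)^p\,du.\tag{3.5}$$

If $n\ge2$, then $s_{j+1}-s_j\ge t/(an)\ge\tau$, so $t_{i_{j+1}}-t_{i_j}\ge\tau-1$. For fixed $u$, (3.4) shows that Proposition 3.2 applies to $\xi_j=X_{i_j}$ with
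$$r=\tfrac12,\qquad\beta_1=\omega(s_1),\qquad\beta_{j+1}=CM\omega(s_j).$$
Raise its conclusion to the power $p$, integrate in $u$, and use convexity and (3.5). Finally, $n\ge t/(2a\tau)$, so $D(n)\le CD(t)$ by Lemma 3.1 B. ∎

## 4. Proof of Theorem 2.3 (Convergence of $\rho_k(Y)$)

### 4.1. A discrete Gronwall lemma

For a nonnegative sequence $f$, write $\langle f\rangle_k=\sum_{i=1}^kw_{i,k}f_i$ and $[f]_k=\langle f^p\rangle_k^{1/p}$. Whenever $b\gamma_{k+1}\le1$, define for $u\ge0$
$$\mathcal N_k(f,u)=\Big((1-b\gamma_{k+1})f_k^p+b\gamma_{k+1}\big(\theta^{1/p}[f]_k+u\big)^p\Big)^{1/p}.$$
By Minkowski's inequality, $\mathcal N_k$ is subadditive in $(f,u)$. It is also nondecreasing and positively homogeneous. These properties allow us to add supersolutions, which avoids the loss in the exponent in [ABCK, Lemma 4.3].

**Lemma 4.1.** *There is $T_0=T_0(b,\alpha,a)$ with the following property. Let $t_{k_0}\ge T_0$, and let $b\gamma_k\le1$ for $k>k_0$. Let $v\ge0$ be bounded and nonincreasing. Suppose that $\phi_k\ge0$ for all $k$, that $\phi_k\le B$ for $1\le k\le k_0$, and that $\phi_{k+1}\le\mathcal N_k(\phi,v(t_k))$ for $k\ge k_0$. Then, for all $k\ge1$,*
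$$[\phi]_k\le C\big(\mathcal H_\kappa v(t_k)+B(t_{k_0}/t_k)^\kappa\big).$$

*Proof.* **Step 1: a profile.** Put $\sigma=\min\{1,\theta\lambda/2\}$ and
$$g(x)=1\quad(x\le1),\qquad g(x)=2x^{-\lambda}-x^{-\lambda-\sigma}\quad(x\ge1).$$
For $x>1$ we have $-2\lambda x^{-\lambda-1}\le g'(x)\le0$. Let $\bar g=\mathcal H_ag$ and $h=a\theta/(a\theta-\sigma)$. Then
$$1+\frac\sigma a\le h\le\frac2{1+\theta}\le2-\theta.$$
For $x\ge1$, integration gives $\theta\bar g(x)=2x^{-\lambda}-hx^{-\lambda-\sigma}+(\theta-2+h)x^{-a}$. Consequently,
$$g(x)-\theta\bar g(x)\ge\frac\sigma a\,x^{-\lambda-1}\quad(x\ge1),\qquad\bar g(x)\le\frac2\theta\min\{1,x^{-\lambda}\}\quad(x>0).\tag{4.1}$$

**Step 2: elementary supersolutions.** Set $T_0=2a\lambda/(b\sigma)$, which is at least $4a/b$. Define $c>0$ by $(\theta^{1/p}+c)^p=(1+\theta)/2$. For $T\in[T_0,\infty]$, put $x_k=t_k/T$ and $f_k^T=g(x_k)^{1/p}$. Since $g$ is nonincreasing, $[f^T]_k^p\le\bar g(x_k)$. We claim that
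$$f_{k+1}^T\ge\mathcal N_k\big(f^T,c\mathbf 1_{\{t_k\le T\}}\big),\qquad k\ge k_0.\tag{4.2}$$

If $t_k\le T$, the $p$-th power of the right-hand side equals $1-b\gamma_{k+1}(1-\theta)/2$. We also have $g(x_{k+1})\ge1-2\lambda\gamma_{k+1}/T$, and (4.2) follows from $T\ge4a/b$.

If $t_k>T$, then (4.1) and $T\ge T_0$ give
$$g(x_k)-g(x_{k+1})\le\frac{2\lambda\gamma_{k+1}}T\,x_k^{-\lambda-1}\le b\gamma_{k+1}\big(g(x_k)-\theta\bar g(x_k)\big),$$
which again implies (4.2).

**Step 3: superposition.** Let $T_y$ be associated with $v$ as in (2.2). For $y<v(t_{k_0})$ we have $T_y\ge t_{k_0}\ge T_0$. Define
$$F_k=Bf_k^{t_{k_0}}+\frac1c\int_0^{v(t_{k_0})}f_k^{T_y}\,dy.$$
Then $F_k\ge B$ for $k\le k_0$. For $k\ge k_0$ we have $\int_0^{v(t_{k_0})}\mathbf 1_{\{t_k\le T_y\}}dy\ge v(t_k)$. Hence (4.2) and the properties of $\mathcal N_k$ give $F_{k+1}\ge\mathcal N_k(F,v(t_k))$. By induction, $\phi_k\le F_k$ for all $k\ge1$.

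By (4.1), $[f^T]_k\le(2/\theta)^{1/p}\min\{1,(T/t_k)^\kappa\}$. Minkowski's inequality and (2.2) give the result. ∎

### 4.2. Proof of Theorem 2.3

**Step 1: coupling.** As in [ABCK, Lemma 4.5], we construct $X$ and $Y$ together. Given the past, $(X_{k+1},Y_{k+1})$ is drawn from an optimal plan between $P_{k+1}(X_k,\mu_k)$ and $P_{k+1}(Y_k,\rho_k(Y))$. Each chain has its prescribed law. With $\phi_k=\mathbb E[\mathsf d(X_k,Y_k)^p]^{1/p}$, (2.1) gives
$$\phi_{k+1}^p\le(1-b\gamma_{k+1})\phi_k^p+\alpha\gamma_{k+1}\mathbb W_p^p(\rho_k(Y),\mu_k)+\gamma_{k+1}\epsilon_{k+1}G_k,\tag{4.3}$$
where $G_k=1+2\|\mu_k\|_p^p+\mathbb E|Y_k|^p+\mathbb E\|\rho_k(Y)\|_p^p$.

**Step 2: moments.** Let $R=\sup_k\|\mu_k\|_p<\infty$ and $\phi_k^*=\max_{0\le i\le k}\phi_i$. Then
$$G_k\le1+4(\phi_k^*+R)^p,\qquad\mathbb W_p(\rho_k(Y),\mu_k)\le\phi_k^*+2R.$$
In particular, each $\phi_k$ is finite. Since $\theta<1$ and $\epsilon_k\to0$, there is $C_1$ such that, for large $k$,
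$$\phi_{k+1}^p\le(1-b\gamma_{k+1})(\phi_k^*)^p+b\gamma_{k+1}\Big(\frac{1+\theta}2(\phi_k^*)^p+C_1\Big)\le\max\Big\{(\phi_k^*)^p,\frac{2C_1}{1-\theta}\Big\}.$$
Thus $\phi$ is bounded. Set $M^p=1+4(\sup_k\phi_k+R)^p$, so that $\phi_k\le M$ and $G_k\le M^p$.

**Step 3: proof of A.** Pairing $X_i$ with $Y_i$ gives $\mathbb W_p(\rho_k(Y),\rho_k(X))\le[\phi]_k$. By Proposition 3.3,
$$\mathbb W_p(\rho_k(Y),\mu_*)\le[\phi]_k+C\big(D(t_k)+M\bar\omega(t_k)\big).\tag{4.4}$$
Both $W_p(\mu_k,\mu_*)$ and $\epsilon_{k+1}^{1/p}$ are at most $\bar\omega(t_k)$. Hence (4.3) gives, for large $k$,
$$\phi_{k+1}\le\mathcal N_k(\phi,v(t_k)),\qquad v=C(D+M\bar\omega).$$
Apply Lemma 4.1 with $B=M$ and a sufficiently large $k_0$. Since $v\le\mathcal H_\kappa v$, (4.4) yields
$$\mathbb W_p(\rho_k(Y),\mu_*)\le C\,\mathcal H_\kappa D(t_k)+CM\big(\mathcal H_\kappa\bar\omega(t_k)+(t_{k_0}/t_k)^\kappa\big).$$

It remains to replace $\bar\omega$ by $\omega$. Let $T_y$ be associated with $\omega$. Minkowski's inequality gives $\bar\omega(t)\le\int_0^\infty\min\{1,(T_y/t)^{a/p}\}\,dy$. Since $\kappa=(1-\theta)a/p$, direct integration gives
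$$\mathcal H_\kappa\big[\min\{1,(T/\cdot)^{a/p}\}\big](t)\le\theta^{-1}\min\{1,(T/t)^\kappa\}.$$
Therefore $\mathcal H_\kappa\bar\omega\le\theta^{-1}\mathcal H_\kappa\omega$, which proves (2.3).

**Step 4: proof of B.** For $\kappa>1/2$, (3.1) gives
$$\mathcal H_\kappa D(t)\le\frac{12p\kappa}{\kappa-1/2}\,D(t).$$
If $\omega(t)=O(t^{-1/2})$, the other terms in (2.3) are $O(t_k^{-1/2})$. Also, (3.1) gives $D(t)\ge D(1)/(12p\sqrt t)$ for $t\ge1$, and $D(1)>0$ unless $\mu_*$ is a Dirac mass. This proves (2.4). ∎

*Proof of Corollary 2.5.* Let $\zeta_0=\min(1/2,p/d,1-p/q)$. By [FG, Theorem 1], $D(n)^p=O(n^{-\zeta})$ for every $\zeta<\zeta_0$. The same holds for $\zeta=\zeta_0$ if only one of the three numbers attains the minimum. If $f$ is bounded and $f(t)=O(t^{-r})$ with $r\ne\kappa$, then $\mathcal H_\kappa f(t)=O(t^{-\min(r,\kappa)})$. The rates now follow from (2.3). The last assertion is proved in Appendix A. ∎

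## 5. Examples

### 5.1. Resampling dynamics: proof of Theorem 2.4

We first record a linear estimate.

**Lemma 5.1.** *Let $g_i=1$ for $1\le i\le K$, and let $g_{k+1}=(1-b\gamma_{k+1})g_k+\alpha\gamma_{k+1}\langle g\rangle_k$ for $k\ge K$. Then $\langle g\rangle_k\ge\min\{1,(t_K/t_k)^\lambda\}$.*

*Proof.* Suppose that $\theta\langle g\rangle_k\le g_k\le\langle g\rangle_k$, as is true for $k=K$. Then $g_{k+1}\in[\theta\langle g\rangle_k,g_k]$. With $x=(t_k/t_{k+1})^a$, we have
$$\langle g\rangle_{k+1}=x\langle g\rangle_k+(1-x)g_{k+1}\in[g_{k+1},\langle g\rangle_k].$$
The two inequalities therefore persist at $k+1$. Moreover,
$$\langle g\rangle_{k+1}\ge\big(\theta+(1-\theta)x\big)\langle g\rangle_k\ge x^{1-\theta}\langle g\rangle_k.$$
Multiplying these inequalities proves the claim. ∎

Each kernel below satisfies (2.1) with $\epsilon_k=0$, by convexity, and has $\Theta_k(\mu_*)=\mu_*$. We can thus take $\mu_0=\mu_*$ and $\omega=0$.

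*Proof of A.* First take $Y_0\sim\mu_*$ and
$$P_k(x,\mu)=(1-b\gamma_k)\delta_x+b\gamma_k\mu_*.\tag{5.1}$$
Let $N$ be the number of resamplings up to step $k$, so that $\mathbb EN=bt_k$. Given their times, $\rho_k(Y)$ is a weighted empirical measure of $N+1$ independent points with law $\mu_*$. Permuting the weights does not change its law. Averaging over permutations and using convexity and Markov's inequality, we get
$$\mathbb W_p^p(\rho_k(Y),\mu_*)\ge\mathbb E[D(N+1)^p]\ge\tfrac12D(1+2bt_k)^p\ge c_0D(t_k)^p.\tag{5.2}$$
The last step follows from (3.1), with some $c_0\in(0,1]$.

Next, take $Y_0=y$ outside the support of $\mu_*$ and
$$P_k(x,\mu)=(1-b\gamma_k)\delta_x+\alpha\gamma_k\mu+(b-\alpha)\gamma_k\mu_*.\tag{5.3}$$
The sequence $m_k=\mathbb P(Y_k=y)$ has $m_1\ge\theta$ and satisfies the recursion of Lemma 5.1 for $k\ge1$. Hence
$$\mathbb W_p^p(\rho_k(Y),\mu_*)\ge\mathsf d(y,\operatorname{supp}\mu_*)^p\langle m\rangle_k\ge c\,t_k^{-\lambda}.\qquad∎$$

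For (5.1) and (5.3) the maps $\Theta_k$ commute exactly, and the synchronous contraction of [ABCK] holds. These lower bounds therefore also apply within the framework of that paper.

*Proof of B.* On $\mathcal X\times\mathbb R$, take
$$P_k(y,\mu)=(1-b\gamma_k)\delta_y+b\gamma_k\;\mu_*\otimes\delta_{\theta^{1/p}W_p(\mu,\,\mu_*\otimes\delta_0)}.$$
Write $Y_k=(Z_k,V_k)$, with $Z_0\sim\mu_*$ and $V_0=D(1)$. The chain $Z$ has the kernels (5.1). Put $m_k=\mathbb EV_k^p$. The inequality $(u+v)^p\ge u^p+v^p$ and (5.2) give
$$\mathbb W_p^p(\rho_k(Y),\mu_*)\ge c_0D(t_k)^p+\langle m\rangle_k.$$
Consequently $m_1\ge\theta D(1)^p$, and for $k\ge1$,
$$m_{k+1}\ge(1-b\gamma_{k+1})m_k+b\gamma_{k+1}\theta\big(\langle m\rangle_k+c_0D(t_k)^p\big).$$

For $0<y<D(1)^p$, let $K_y=\min\{k\ge1:D(t_k)^p\le y\}$. Let $g^y$ be the sequence of Lemma 5.1 with $K=K_y$. Then $F_k=\int_0^{D(1)^p}g_k^y\,dy$ satisfies $F_1=D(1)^p$ and
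$$F_{k+1}=(1-b\gamma_{k+1})F_k+b\gamma_{k+1}\big(\theta\langle F\rangle_k+(1-\theta)D(t_k)^p\big).$$
By induction, $m_k\ge c_0\theta F_k$. Since $D(t)^p>y$ implies $t<t_{K_y}$, Lemma 5.1 and (2.2) give $\langle F\rangle_k\ge\mathcal H_\lambda[D^p](t_k)$. This proves (2.5). ∎

*Proof of C.* Here $\kappa=1/d$, and $D(n)=O(n^{-1/d})$ by [FG]. Thus $\mathcal H_\kappa D(k)=O(k^{-1/d}\log k)$, and it suffices to bound the error from below.

Put $\mathsf w_k=W_p(\rho_k(Y),\mu_*)$ and $\Sigma_k=\sum_{i=1}^kV_i^p$. Then $V_{k+1}^p=\theta\mathsf w_k^p\ge\theta\Sigma_k/k$. In particular, for $k\ge2$ and $k/2<i\le k$, we have $V_i^p\ge\theta\Sigma_{\lfloor k/2\rfloor}/k$.

The balls of radius $c_dk^{-1/d}$ around $Z_1,\dots,Z_k$ have total volume at most $1/4$, for a suitable $c_d>0$. In any transport plan, the indices $i>k/2$ therefore send mass at least $1/4$ over a distance at least $c_dk^{-1/d}$ in the first coordinate. Since $(v+u)^p\ge v^p+uv^{p-1}$,
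$$\mathsf w_k^p\ge\frac{\Sigma_k}k+ck^{-1/d}\Big(\frac{\Sigma_{\lfloor k/2\rfloor}}k\Big)^{1-1/p}.$$

Set $B_k=k^{-\theta}\Sigma_k$, so that $B_1\ge\theta D(1)^p>0$. We use $\Sigma_{k+1}=\Sigma_k+\theta\mathsf w_k^p$, the bound $(1+1/k)^\theta\le1+\theta/k$, and $1-\theta=p/d$. They show that $B$ is nondecreasing and that
$$B_{k+1}\ge B_k+\frac ck\,B_{\lfloor k/2\rfloor}^{1-1/p},\qquad k\ge2.$$
Hence $u_j=B_{2^j}$ satisfies $u_{j+1}\ge u_j+\frac c2u_{j-1}^{1-1/p}$ for $j\ge1$. Induction gives $u_j\ge c'j^p$ for a small deterministic $c'>0$. Therefore $\mathsf w_k^p\ge k^{\theta-1}B_k\ge ck^{-p/d}(\log k)^p$. ∎

### 5.2. McKean–Vlasov, Boltzmann and neuronal equations

These three models are shown to fit the framework of [ABCK] in Section 5 of that paper. We keep the hypotheses and the steps used there.

For the McKean–Vlasov and Boltzmann equations, $p=2$. Corollary 2.5 replaces the exponent (1.1), which is less than $1/(d+5/2)$, by
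$$\min\{1-\alpha/b,\ 1/2,\ 2/d,\ 1-2/q\}.$$
If $a>b/(b-\alpha)$ and $\mu_*$ is not a Dirac mass, Theorem 2.3 B gives the stronger estimate $\mathbb E[W_2^2(\rho_k(Y),\mu_*)]=O(D(t_k)^2)$.

For the neuronal model, $p=d=1$, and the exponent in [ABCK] is less than $1/5$. If $q>2$, the unweighted scheme satisfies
$$\mathbb E[W_1(\rho_k(Y),\mu_*)]=\begin{cases}O(t_k^{-1/2})&\text{if }\alpha<b/2,\\O(t_k^{-1/2}\log t_k)&\text{if }\alpha=b/2,\\O(t_k^{-(1-\alpha/b)})&\text{if }\alpha>b/2.\end{cases}$$
With $a>b/(2(b-\alpha))$, the rate is $t_k^{-1/2}$ in all three cases.

### 5.3. Rates that depend on the target

Suppose that $\kappa>1/2$ and $\omega(t)=O(t^{-1/2})$. Theorem 2.3 then gives rates that moments and ambient dimension cannot detect.

First let $\mu_*$ be a law on $\mathbb R$ with distribution function $F$ and density $f$, such that $\int[F(1-F)]^{p/2}f^{1-p}\,dx<\infty$. Then $D(n)=O(n^{-1/2})$ by [BL, Theorem 5.3]. Hence $\mathbb E[W_p^p(\rho_k(Y),\mu_*)]=O(t_k^{-p/2})$.

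Next suppose that the support of $\mu_*$ is bounded and can be covered by $O(r^{-s})$ balls of radius $r$ as $r\to0$, where $s>2p$. Then $D(n)=O(n^{-1/s})$ by [WB, Proposition 5]. Hence $\mathbb E[W_p^p(\rho_k(Y),\mu_*)]=O(t_k^{-p/s})$, even if $\mathcal X$ is infinite-dimensional.

## Appendix A. Asymptotic commutativity and Assumption 2.2

Write $\Theta_{n,m}=\Theta_m\circ\dots\circ\Theta_{n+1}$. The following is a variant of [ABCK, Theorem 2.10], with essentially the same proof.

**Proposition A.1.** *Let Assumption 2.1 hold with $\epsilon_k=O(t_k^{-\eta})$, where $\eta>0$. Suppose that $\sup_k\|\mu_k\|_p<\infty$ and*
$$\sup_{m\ge n}W_p^p\big(\Theta_{n,m}\Theta_{0,n}\mu_0,\ \Theta_{0,n}\Theta_{n,m}\mu_0\big)=O(t_n^{-\eta}).\tag{A.1}$$
*Then Assumption 2.2 holds, and one can take $\omega(t)^p=C(1+t)^{-\eta}$.*

*Proof.* Integrate (2.1) against an optimal plan between $\mu_{k-1}$ and $\nu$. Using $\|\nu\|_p\le\|\mu_{k-1}\|_p+W_p(\mu_{k-1},\nu)$, we get
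$$W_p^p(\mu_k,\Theta_k\nu)\le\big(1-(b-\alpha)\gamma_k+C\gamma_k\epsilon_k\big)W_p^p(\mu_{k-1},\nu)+C\gamma_k\epsilon_k.$$
With $c=(b-\alpha)/2$, the factor in parentheses is at most $e^{-c\gamma_k}$ for all but finitely many $k$. Iterate, and split the resulting sum at time $t_m/2$. This gives
$$W_p^p(\mu_m,\Theta_{n,m}\nu)\le Ce^{-c(t_m-t_n)}W_p^p(\mu_n,\nu)+C(1+t_m)^{-\eta}.$$

Taking $\nu=\mu_0$ shows that $\|\Theta_{n,m}\mu_0\|_p$ is bounded uniformly in $n\le m$. Now apply the same estimate between the indices $0$ and $n$, with $\nu=\Theta_{n,m}\mu_0$. Together with (A.1), it gives $\sup_{m\ge n}W_p^p(\mu_n,\mu_m)=O(t_n^{-\eta})$. The result follows by completeness. ∎

Under the hypotheses of [ABCK, Theorem 2.13], (2.1) holds with $\epsilon_k=C\gamma_k^\varepsilon$, and the left-hand side of (A.1) is $O(\gamma_n^\varepsilon)$. The steps are nonincreasing and $\sum_i\gamma_i^{1+\varepsilon}<\infty$, so
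$$t_k\gamma_k^\varepsilon\le\sum_i\gamma_i^{1+\varepsilon}<\infty.$$
For $\mu_0=\delta_0$, the moments of order $q$ of $\mu_k$ are bounded. Proposition A.1 thus applies with $\eta=1$. The limit is the stationary measure of [ABCK], and it belongs to $\mathcal P_q$ by Fatou's lemma. This completes the proof of Corollary 2.5.

## Appendix B. Proof of Lemma 3.1

Part A is a metric-space relative of Peyre's comparison between $W_2$ and the $\dot H^{-1}$ norm [Pe]. For $p=1$, comparisons of empirical transport costs at different sample sizes, related to part B, appear in recent work on online matching [FMV, FK].

**A.** Put $\mu_s=(1-s)\mu+s\nu$ and $W=W_p(\mu_s,\mu)$. Let $K$ be a Markov kernel such that $\mu_s(dx)K(x,dy)$ is an optimal plan from $\mu_s$ to $\mu$. Iterating $\mu=s\nu K+(1-s)\mu K$ gives
$$\mu=\sum_{j\ge1}s(1-s)^{j-1}\nu K^j,\qquad\mu_s=\sum_{j\ge0}s(1-s)^j\nu K^j.$$

Let $(\xi_j)$ be a chain with kernel $K$ and initial law $\nu$. Let $N$ be independent of it, with $\mathbb P(N=j)=s(1-s)^{j-1}$ for $j\ge1$. Then $\xi_N$ has law $\mu$. The numbers $c_j=\mathbb E\,\mathsf d(\xi_j,\xi_{j+1})^p$ satisfy $\sum_{j\ge0}s(1-s)^jc_j=W^p$. Counting the steps backwards from $N$,
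$$\mathsf d(\xi_0,\xi_N)\le\sum_{i\ge1}\mathbf 1_{\{N\ge i\}}\mathsf d(\xi_{N-i},\xi_{N-i+1}).$$
The $i$-th term has $p$-th moment $\sum_{j\ge0}s(1-s)^{i+j-1}c_j=(1-s)^{i-1}W^p$. By Minkowski's inequality,
$$W_p(\nu,\mu)\le\frac W{1-(1-s)^{1/p}}\le\frac{pW}s.$$

**B.** The empirical measure of $n+1$ points is the average of its leave-one-out versions. Hence $D$ is nonincreasing, by convexity. It tends to zero by the law of large numbers and uniform integrability of the empirical $p$-th moments. We next prove, for integers $1\le m\le n$, that
$$D(m)\le D(2m)+2p\sqrt{n/m}\;D(n).\tag{B.1}$$

**Step 1: random cells.** Let $V_1,\dots,V_{2m}$ be independent with law $\mu_*$. Write an optimal plan between their empirical measure and $\mu_*$ as $\frac1{2m}\sum_i\delta_{V_i}\otimes\nu_i$. Draw $n$ independent uniform labels in $\{1,\dots,2m\}$, independently of $V$. For each label $i$ drawn, sample a point from $\nu_i$, conditionally independently. Since $\frac1{2m}\sum_i\nu_i=\mu_*$, these $n$ points are independent with law $\mu_*$. Call their empirical measure $\hat\mu$.

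Let $N_i$ be the number of labels equal to $i$. From each pair $\{2l-1,2l\}$, select the index with the larger count, breaking ties by a fair coin. The selected set $S$ has $m$ elements, is independent of $V$, and contains each index with probability $1/2$. Put
$$\hat V_S=\frac1m\sum_{i\in S}\delta_{V_i},\qquad\nu_S=\frac1m\sum_{i\in S}\nu_i.$$
Then
$$\mathbb W_p(\hat V_S,\mu_*)=D(m),\qquad\mathbb W_p(\hat V_S,\nu_S)\le D(2m).\tag{B.2}$$

**Step 2: conditioning.** By symmetry within each pair, $S$ is independent of the unordered pairs of counts. Put $\Delta=N_1-N_2$ and $s=\frac mn\mathbb E|\Delta|\le1$. Then $\mathbb E[N_i\mid S]$ equals $\frac n{2m}(1+s)$ for $i\in S$, and $\frac n{2m}(1-s)$ otherwise. Hence
$$\mathbb E[\hat\mu\mid V,S]=(1-s)\mu_*+s\nu_S.$$
Jensen's inequality and part A give $\mathbb W_p(\nu_S,\mu_*)\le pD(n)/s$.

The variable $\Delta$ is a sum of $n$ independent symmetric variables with values in $\{0,\pm1\}$ and variance $1/m$. Thus $\mathbb E\Delta^2=n/m$ and $\mathbb E\Delta^4\le n/m+3(n/m)^2\le4(n/m)^2$. By Hölder's inequality,
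$$\mathbb E|\Delta|\ge\frac{(\mathbb E\Delta^2)^{3/2}}{(\mathbb E\Delta^4)^{1/2}}\ge\frac12\sqrt{n/m}.$$
Therefore $s\ge\frac12\sqrt{m/n}$, and (B.1) follows from (B.2).

**Step 3: summation.** Apply (B.1) to $m,2m,4m,\dots$ until the sample size exceeds $n$. By monotonicity,
$$D(m)\le\Big(1+\frac{2p}{1-2^{-1/2}}\Big)\sqrt{n/m}\;D(n)\le8p\sqrt{n/m}\;D(n).$$
Since $\lceil t\rceil/\lceil s\rceil\le2t/s$ for real $0<s\le t$, this proves (3.1). ∎
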